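\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sX}{\mathscr{X}}

\title{Closing the chiral trace relations in the $\Omega$-background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multi-trace chiral operators of four-dimensional $\mathcal{N}=2$ gauge theories in the $\Omega$-background. The known relations from qq-characters leave correlators such as $\langle(\mathrm{Tr}\,\Phi^3)^2\rangle$ in the $\mathrm{SU}(3)$ theory undetermined. We complete them to a closed system, to all orders in $\eps_1,\eps_2$ and exactly in the instanton counting parameters. For every conformal or asymptotically free linear quiver with generic masses, each order of each chiral correlator is a rational function of the expectation values of the basis operators and of their derivatives in the couplings. The number of derivatives is bounded by the rank, independently of the operator and of the order.
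\end{abstract}

\section{Introduction}

The Coulomb branch of a four-dimensional $\mathcal{N}=2$ gauge theory is parametrized by the expectation values of finitely many chiral operators, and the Seiberg-Witten solution \cite{SW} determines all other chiral correlators in terms of them. On $\mathbb{R}^4$ this rests on two facts. Higher traces of the adjoint scalar $\Phi$ are instanton-corrected polynomials in the lower traces \cite{CDSW}, and correlators of products factorize.

The $\Omega$-background \cite{Nek} turns chiral correlators into sums over Young diagrams \cite{LMN},
\begin{equation}
\langle\cO\rangle=\frac{1}{\mathcal Z}\sum_{\vec\lambda}\mu_{\vec\lambda}\,\cO_{\vec\lambda},\qquad \mathcal Z=\sum_{\vec\lambda}\mu_{\vec\lambda},
\end{equation}
but it destroys factorization. One may then ask whether a general correlator can still be expressed through those of the basis operators. Identities of this kind are called \emph{chiral trace relations}. The first example is the Matone relation \cite{Matone,FFMP}, which trades an insertion of $\mathrm{Tr}\,\Phi^2$ for a derivative in the coupling. Further examples were obtained from conformal field theory and from instanton expansions in \cite{FMP,BFM}. Jeong and Zhang \cite{JZ} derived such relations systematically from the non-perturbative Dyson-Schwinger equations of qq-characters \cite{qq}, for pure $\mathrm{SU}(N)$ theory, for $2N$ flavors and for linear quivers. Raman and Shahani \cite{RS} applied the same method to the $\mathcal N=2^*$ theory.

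These relations do not close when $N\geq3$. Write $\cO_k=\frac1k\mathrm{Tr}\,\Phi^k$ and $u_{k,l,\dots}=\langle\cO_k\cO_l\cdots\rangle$. In the $\mathrm{SU}(3)$ theory the relation for $u_6$ contains $u_{3,3}$, which remains an independent unknown in both \cite{JZ} and \cite{RS}, and higher relations bring in more unknowns. The Dyson-Schwinger equations are linear in the unnormalized correlators. They hold for any superposition of partition functions with different Coulomb branch parameters, and so do not express the fact that the theory is in a single vacuum.

The purpose of this paper is to supply the missing relations, which are nonlinear. We treat all conformal and asymptotically free linear quivers, with arbitrary ranks and with flavors at any node, and we keep $\eps_1$ and $\eps_2$ independent. We show that every chiral correlator is a power series in $\eps_1,\eps_2$ whose coefficients are rational functions of the couplings, the masses, the basis expectation values and finitely many of their coupling derivatives. For $\mathrm{SU}(N)$, derivatives up to order $N-1$ suffice for all operators and all orders. In particular, $u_{3,3}$ can be eliminated in favor of $u_2$, $u_3$ and their first two derivatives. The leading term of this relation is given in (\ref{u33}).

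Several earlier results are close to ours. In flat space, the connected two-point functions become the contact terms of \cite{LNS,GMMM}, which are given there by theta functions. Residue formulas for third derivatives go back to Krichever \cite{Krichever}, and Gavrylenko and Marshakov \cite{GM} used them to obtain nonlinear differential equations for prepotentials of $\mathrm{SU}(2)$ quivers. For $\mathrm{SU}(2)$ theories the $\eps$-expansion has been computed exactly in the coupling by integrating the refined holomorphic anomaly equation \cite{HKK}, in the spirit of the finite generation of \cite{YY}. We do not assume such an equation. Dyson-Schwinger equations with sources appear in \cite{KP,BGG}, and solving them order by order is the method of loop equations \cite{CE,BGG}. The associated refined topological recursion is formulated in \cite{KO,Osuga} for curves of degree two, where the absence of residues plays an important role. We need a stronger vanishing property, on curves of any degree, and derive it from the symmetry of the gauge theory correlators.

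Our relations are formal power series in $\eps_1,\eps_2$. We do not claim that they converge or truncate. It would be interesting to resum them, and to extend them to quivers of types D and E and to the $\mathcal N=2^*$ theory.

In section \ref{sec:strategy} we state the result and reduce the Dyson-Schwinger equations to a linear recursion. In section \ref{sec:examples} we work out the leading relations for a single $\mathrm{SU}(N)$ gauge group. In section \ref{sec:quiver} we complete the proof for linear quivers.

\section{General strategy}\label{sec:strategy}

\subsection{Chiral correlators in the $\Omega$-background}

The gauge group is $\prod_{i=1}^r\mathrm{SU}(N_i)$ with $N_i\ge2$. There is a bifundamental hypermultiplet for each pair of adjacent nodes. The fundamental masses at node $i$ are encoded in a monic polynomial $P_i(x)$, and we assume
\begin{equation}\label{beta}
2N_i\geq N_{i-1}+N_{i+1}+\deg P_i,\qquad N_0=N_{r+1}=0 .
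\end{equation}
The Coulomb branch parameters are $a_{i,\alpha}$. The sums $\sum_\alpha a_{i,\alpha}$ are regarded as bifundamental masses, the first one being zero. All masses are generic and are denoted collectively by $m$. We write $q=(q_1,\dots,q_r)$ for the instanton counting parameters, and
\begin{equation}
g=\sum_{i=1}^r(N_i-1),\qquad \eps=\eps_1+\eps_2,\qquad h=\eps_1\eps_2 .
\end{equation}

The operators $\cO_{i,k}=\frac1k\mathrm{Tr}\,\Phi_i^k$ are generated by the $\sY$-observables \cite{qq},
\begin{equation}\label{Y}
\sY_i(x)=x^{N_i}\exp\Big(-\sum_{k\ge1}\frac{\cO_{i,k}}{x^k}\Big)
=\prod_{\alpha}(x-a_{i,\alpha})\,\exp\Big(h\sum_{\square\in\lambda_i}G(x-c_\square)\Big).
\end{equation}
Here $\lambda_i$ is the collection of Young diagrams at node $i$, the box $(k,l)$ of its diagram $\alpha$ has $c_\square=a_{i,\alpha}+(k-1)\eps_1+(l-1)\eps_2$, and
\begin{equation}
G(x)=\frac1h\log\Big(1+\frac{h}{x(x-\eps)}\Big)=\frac1{x^2}+\cdots .
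\end{equation}
The function $G$ is a power series in $\eps_1,\eps_2$ whose coefficients involve only $x^{-p}$ with $p\geq2$. We set $\sY_0=\sY_{r+1}=1$.

We use two standard properties of the instanton measure \cite{Nek,qq}. First, $\mu_{\vec\lambda}$ is $\prod_iq_i^{|\lambda_i|}$ times a polynomial, divided by linear forms $a_{i,\alpha}-a_{i,\beta}+k\eps_1+l\eps_2$, and $\mu_\emptyset=1$. Second, the poles in $x$ of $\sY_i(x+\eps)$ and of $1/\sY_i(x)$ are simple and lie at the $c_\square$ of removable and addable boxes respectively, and adding a box at node $i$ gives
\begin{equation}\label{box}
\Res_{x=c_\square}\left(\mu_{\vec\lambda+\square}\big[\sY_i(x+\eps)\big]_{\vec\lambda+\square}
+\mu_{\vec\lambda}\Big[q_iP_i(x)\frac{\sY_{i-1}(x)\sY_{i+1}(x+\eps)}{\sY_i(x)}\Big]_{\vec\lambda}\right)=0 .
\end{equation}
This fixes our conventions. In the pure theory our $q$ is $(-1)^N$ times the parameter of \cite{JZ}.

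We normalize connected correlators as
\begin{equation}
W(F_1,\dots,F_n)=(-h)^{1-n}\langle F_1\cdots F_n\rangle_c,\qquad C_{I_1\cdots I_n}=W(\cO_{I_1},\dots,\cO_{I_n}),
\end{equation}
where $I=(i,k)$ labels any single-trace operator. Every multi-trace correlator is a polynomial in $h$ and the $C_{I_1\cdots I_n}$. The letters $A,B$ are reserved for the $g$ basis operators, with $2\le k\le N_i$, and $u_A=\langle\cO_A\rangle$. Let $D_i=q_i\partial/\partial q_i$ at fixed $a$, and let $D^\nu=\prod_iD_i^{\nu_i}$. Since $\cO_{i,2}=\frac12\sum_\alpha a_{i,\alpha}^2-h|\lambda_i|$, we have
\begin{equation}\label{Matone}
D_iW(F_1,\dots,F_n)=W(F_1,\dots,F_n,\cO_{i,2}).
\end{equation}

Let $\kk=\mathbb C(q,m,u)$ be the field of rational functions of the couplings, the masses and the $u_A$. Our result is the following.

\medskip
\noindent\textbf{Theorem.} \emph{For every linear quiver satisfying (\ref{beta}), with generic masses:}
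\begin{itemize}
\item[(I)] \emph{Every $C_{I_1\cdots I_n}$ is a power series in $\eps_1,\eps_2$ whose coefficients are polynomials over $\kk$ in the two-point functions $C_{AB}$.}
\item[(II)] \emph{There is a polynomial $\mathcal W$ over $\kk$ in the derivatives $D^\nu u_A$ with $|\nu|\le g-r+1$, which is not identically zero on the Coulomb branch at $\eps_1=\eps_2=0$, such that every chiral correlator is a power series in $\eps_1,\eps_2$ whose coefficients are polynomials over $\kk$ in these derivatives and in $1/\mathcal W$.}
\end{itemize}

In both statements $u_A$ and $C_{AB}$ are the exact $\Omega$-deformed correlators, and the $a_{i,\alpha}$ do not appear explicitly. After these correlators are substituted, the relations are identities of power series in $\eps_1,\eps_2$, whose coefficients are ratios of power series in $q$. By (\ref{Matone}), part (I) also shows that the $g(g+3)/2$ functions $u_A,C_{AB}$ obey a closed system of first order differential equations in the couplings.

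\subsection{Dyson-Schwinger equations with sources}\label{sec:DS}

Put $\psi_i=-\log\sY_i$, and consider the generating functions
\begin{equation}
W_{i_1\cdots i_n}(x_1,\dots,x_n)=W\big(\psi_{i_1}(x_1),\dots,\psi_{i_n}(x_n)\big),
\end{equation}
abbreviated as $W_n$. Their coefficients at infinity are the $C_{I_1\cdots I_n}$. When the first argument is singled out we call it $x$, and we call the others $z_2,\dots,z_n$.

Let $\langle\cdot\rangle_s$ be the normalized average with the insertion $\exp\big(-h^{-1}\sum_{k=2}^n s_k\psi_{i_k}(z_k)\big)$, where $s_k^2=0$. By (\ref{Y}), the insertion multiplies the weight of each box at node $j$ by $f_j(c_\square)$, where
\begin{equation}
f_j(x)=\exp\sum_{k:\,i_k=j}s_k\,G(z_k-x).
\end{equation}
Hence (\ref{box}) holds for the new measure with $P_j$ replaced by $P_jf_j$. Define $\zeta_i=\prod_{j=1}^iq_jP_jf_j$, with $\zeta_0=1$. The qq-characters of \cite{qq} become
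\begin{equation}\label{X}
\sX_\ell(x)=\sum_{0\le j_1<\cdots<j_\ell\le r}\ \prod_{k=1}^{\ell}\frac{\zeta_{j_k}(t_k)}{\zeta_{k-1}(t_k)}\,\frac{\sY_{j_k+1}(t_k+\eps)}{\sY_{j_k}(t_k)},\qquad t_k=x-(\ell-k)\eps,
\end{equation}
for $1\le\ell\le r$. The monomial with $j_k=k-1$ for all $k$ is $\sY_\ell(x+\eps)$. Every other monomial carries an explicit factor of some $q_j$. By (\ref{beta}), all of them are $O(x^{N_\ell})$ at infinity.

Let us recall why the poles cancel. If the set $\{j_k\}$ contains both or neither of $i-1$ and $i$, the monomial is independent of $\sY_i$. The remaining monomials come in pairs related by $i-1\leftrightarrow i$. Each pair is a factor independent of $\sY_i$ times
\begin{equation}\label{pair}
\sY_i(t+\eps)+q_iP_i(t)f_i(t)\frac{\sY_{i-1}(t)\sY_{i+1}(t+\eps)}{\sY_i(t)},
\end{equation}
where $t$ is one of the $t_k$. By (\ref{box}), $\langle\sX_\ell(x)\rangle_s$ has no poles near the $a_{i,\alpha}$ at any order in $q$. After expanding in $\eps_1,\eps_2$ as well, we get the Dyson-Schwinger equations:
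\begin{equation}\label{DS}
\text{each coefficient of }\langle\sX_\ell(x)\rangle_s\text{ is rational in }x\text{, with finite poles only at }x=z_k.
\end{equation}

They are equations for the $W_n$. Indeed, let $e^{-\Psi}$ be a monomial in the $\sY$-observables, so that $\Psi$ is a linear combination of the $\psi_i$ at shifted arguments. The cumulant expansion gives
\begin{equation}\label{cum}
\langle e^{-\Psi}\rangle_s=\exp\Big(-\sum_{p\ge1}\ \sum_{S\subset\{2,\dots,n\}}\frac{h^{p-1}}{p!}\Big(\prod_{k\in S}s_k\Big)\,W\big(\underbrace{\Psi,\dots,\Psi}_{p},(\psi_{i_k}(z_k))_{k\in S}\big)\Big).
\end{equation}

\subsection{Expansion around flat space}\label{sec:exp}

\subsubsection{Regularity}

We first show that each coefficient of $W_n$ in $q$ is a power series in $\eps_1,\eps_2$. For the pure theory this is known from \cite{NY}. Apart from the classical term $-\sum_\alpha\log(x-a_{i,\alpha})$ in $W_1$, we have
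\begin{equation}\label{WG}
W_n=-h\Big\langle\prod_{k=1}^n\ \sum_{\square\in\lambda_{i_k}}G(x_k-c_\square)\Big\rangle_c .
\end{equation}
Put $\eps_{1,2}=\hbar b_{1,2}$. At a fixed instanton number, (\ref{WG}) is a Laurent series in $\hbar$. Its order is bounded below independently of $n$, because only finitely many $\mu_{\vec\lambda}$ contribute. The coefficient of $\hbar^d$ is rational and homogeneous of degree $d$ in $b$, and it is a linear combination of products $\prod_k(x_k-a_{i_k,\alpha_k})^{-p_k}$ with all $p_k\ge2$. We must show that it is polynomial in $b$.

Suppose not. Among all $n$, choose an offending coefficient $\varphi$ with the lowest total instanton number, and then with the lowest power of $\hbar$. Let $\ell$ be the node of its first argument, and consider the corresponding coefficient of $s_2\cdots s_n$ in $\langle\sX_\ell(x)\rangle_s$. The monomials other than $\sY_\ell(x+\eps)$ involve lower instanton numbers only. By (\ref{cum}), the monomial $\sY_\ell(x+\eps)$ contributes $-\varphi\prod_\alpha(x-a_{\ell,\alpha})$, together with terms that involve lower instanton numbers or lower powers of $\hbar$. All these other terms are polynomial in $b$. Modulo polynomials in $b$, (\ref{DS}) therefore says that $\varphi$ has at most simple poles in $x$. Since $\varphi$ is a combination of poles of order at least two, it vanishes modulo polynomials in $b$, a contradiction.

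\subsubsection{The leading order}

Define $\hat a_{i,\alpha}$ by $u_{i,k}=\frac1k\sum_\alpha\hat a_{i,\alpha}^k$ for $k\le N_i$, where $u_{i,1}=\sum_\alpha a_{i,\alpha}$. We can solve for $a=\hat a+O(q)$ as a formal series in $q,\eps_1,\eps_2$. From now on we use the \emph{exact} $u_A$ as independent variables, although $D_i$ still acts at fixed $a$. We write $W_n^{(d)}$ and $C^{(d)}_{I_1\cdots I_n}$ for the terms of degree $d$ in $\eps_1,\eps_2$. Statements about them refer to the coefficient of each monomial in $\eps_1,\eps_2$. With this choice of variables,
\begin{equation}\label{norm1}
W^{(d)}_i(x)=O(x^{-N_i-1})\qquad\text{for the one-point functions with }d\ge1 .
\end{equation}

Take small disjoint discs around the $\hat a_{i,\alpha}$, avoiding the zeros of all $P_j$. Let $\gamma_{i,\alpha}$ be their boundaries and $U$ their complement in the Riemann sphere. The $q$-coefficients of $W_n$ with $n\geq2$ still have no simple poles, so
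\begin{equation}\label{period}
\oint_{\gamma_{i,\alpha}}W^{(d)}_{i\,i_2\cdots i_n}(x,z_2,\dots,z_n)\,dx=0,\qquad n\ge2 .
\end{equation}
This is the condition that singles out one vacuum.

Write the leading one-point function as $W_i^{(0)}=-\log y_i$. Let $\chi_\ell(y)$ be (\ref{X}) at $\eps=s=0$ with $\sY_i=y_i$. Then (\ref{DS}) gives the Seiberg-Witten geometry \cite{NP},
\begin{equation}\label{SWeq}
\chi_\ell(y(x))=T_\ell(x),
\end{equation}
where $T_\ell$ is a polynomial of degree $N_\ell$, equal to $\prod_\alpha(x-\hat a_{\ell,\alpha})$ at $q=0$. The Jacobian of these equations satisfies
\begin{equation}
J_{\ell i}=\frac{\partial\chi_\ell}{\partial\log y_i}=x^{N_\ell}\big(J^\infty_{\ell i}+O(x^{-1})\big),\qquad J^\infty=1+O(q).
\end{equation}

Expand (\ref{SWeq}) at infinity. For each $k$, the vanishing of the coefficients of $x^{N_\ell-k}$ with $N_\ell<k$ is a linear system for the coefficients of $x^{-k}$ in the $\log y_i$ with $N_i<k$. Its matrix is a principal submatrix of $J^\infty$, hence invertible. So the expansions of the $y_i$, and the polynomials $T_\ell$, have coefficients in $\kk$ that are regular at $q=0$. By the implicit function theorem, $y_i/T_i$ is holomorphic and close to $1$ on $U$ for small $q$.

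We set
\begin{equation}
K=\kk(x,y_1,\dots,y_r),\qquad \omega_{A,i}=-\frac{\partial\log y_i}{\partial u_A}\in K .
\end{equation}
The vector $J\omega_A$ is polynomial in $x$, and $\omega_{A,i}=\delta_{ij}x^{-k}+O(x^{-N_i-1})$ for $A=(j,k)$. In flat space, (\ref{WG}) gives $2\pi\mathrm i\,a_{i,\alpha}=\oint_{\gamma_{i,\alpha}}x\,d\log y_i$. Therefore
\begin{equation}\label{permat}
\oint_{\gamma_{i,\alpha}}\omega_{A,i}\,dx=2\pi\mathrm i\,\frac{\partial a_{i,\alpha}}{\partial u_A},
\end{equation}
and this matrix has rank $g$ at and near $q=0$.

\subsubsection{The linear recursion}

Let $(n,d)\ne(1,0)$, and regard $W_n^{(d)}$ as a vector $\varphi_i(x)$ in its first slot. By (\ref{cum}), the coefficient of $s_2\cdots s_n$ of degree $d$ in $\langle\sX_\ell\rangle_s$ has the form $(R-J\varphi)_\ell$, with $R_\ell=O(x^{N_\ell})$. The remainder $R$ is a finite sum of products of three kinds of factors:
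\begin{itemize}
\item elements of $K$, as functions of $x$;
\item powers $(z_k-x)^{-p}$ with $p\ge2$;
\item derivatives of $W_{n'}^{(d')}$ with $(n',d')\neq(1,0)$ and $n'+d'<n+d$, with one or more arguments set to $x$ and the others among the $z_k$.
\end{itemize}
The inequality holds because each additional argument at $x$ costs a factor of $h$, which has degree two. In each product, every $z_k$ occurs in exactly one factor.

Since $\varphi$ is regular at $x=z_k$, (\ref{DS}) says that $\widetilde R-J\varphi$ is a polynomial in $x$, where $\widetilde R$ is $R$ minus its polar parts at $x=z_2,\dots,z_n$. By the same triangularity as above, this condition determines $\varphi$ from the coefficients of $x^0,\dots,x^{-N_i}$ in $\varphi_i$, and these may be prescribed freely. Let $E$ be the solution for which they all vanish. Then
\begin{equation}\label{E}
E=J^{-1}\big(\widetilde R-\pi\big),
\end{equation}
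where the coefficients of the polynomial vector $\pi(x)$ are $\kk$-linear combinations of finitely many coefficients of $\widetilde R$ at infinity. As $\varphi$ has no $x^0$ or $x^{-1}$ terms,
\begin{equation}\label{sol}
W_n^{(d)}(x,z_2,\dots,z_n)=E(x,z_2,\dots,z_n)+\sum_A\omega_A(x)\,c_A(z_2,\dots,z_n).
\end{equation}
Here $c_A$ is the coefficient of $W_n^{(d)}$ at $x=\infty$ that corresponds to $\cO_A$. For $n=1$ it vanishes by (\ref{norm1}). For $n\ge2$ it is fixed by (\ref{period}), and our task is to show that this condition produces no transcendental functions other than
\begin{equation}
\kappa_{AB}=C^{(0)}_{AB}.
\end{equation}

One special case will be used repeatedly. Expand (\ref{sol}) with $(n,d)=(2,0)$ at $z_2=\infty$. For $B=(j,k)$, the correlator $\varpi_{B,i}=W^{(0)}(\psi_i(x),\cO_B)$ satisfies
\begin{equation}\label{varpi}
(k-1)x^{k-2}q_j\frac{\partial\chi}{\partial q_j}-J\varpi_B=\text{polynomial},\qquad
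\varpi_B=\eta_B+\sum_A\kappa_{AB}\,\omega_A,
\end{equation}
where $q_j$ is differentiated at fixed $y$, and the components of $\eta_B$ lie in $K$.

\section{Basic examples of $\mathrm{SU}(N)$ gauge theories}\label{sec:examples}

For $r=1$ the leading relations can be written in closed form. We drop the node index, and a prime on $u_k$ denotes $D=q\,\partial/\partial q$.

\subsection{$\mathrm{SU}(N)$ theory with at most $2N$ fundamental hypermultiplets}

The curve is $y+qP/y=T$. Put $\Delta=T^2-4qP$, so that $J=\sqrt\Delta$ and $qP/y=(T-\sqrt\Delta)/2$. Then (\ref{varpi}) gives
\begin{equation}
\varpi_k=\frac{Q_k}{\sqrt\Delta}-\frac{k-1}{2}x^{k-2},\qquad
Q_k=\Big[\sqrt\Delta\Big(\frac{k-1}{2}x^{k-2}+\sum_{l=2}^N\frac{\kappa_{kl}}{x^l}\Big)\Big]_+,
\end{equation}
where $[\cdot]_+$ is the polynomial part. In flat space $\kappa_{2l}=u_l'$.

The differentials $\varpi_l\,dx$ and $D\varpi_k\,dx$ have no residues and no periods along the $\gamma_\alpha$. By the Riemann bilinear relation, the residues of $(\int\varpi_l\,dx)\,D\varpi_k\,dx$ add up to zero. At infinity on the second sheet, $\int\varpi_l\,dx=-x^{l-1}+O(1)$ and $D\varpi_k=-\sum_jD\kappa_{kj}\,x^{-j}$, so the residue is $-D\kappa_{kl}$. At a zero $e$ of $\Delta$, the identity $\varpi_2=-D\log y$ gives $D\Delta=-2TQ_2$. The leading singularity of $D\varpi_k$ is therefore $TQ_2Q_k\Delta^{-3/2}$. With $\Delta_x=\partial_x\Delta$, we obtain
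\begin{equation}\label{Ricc}
D\kappa_{kl}=\sum_{\Delta(e)=0}\frac{4\,T\,Q_2\,Q_k\,Q_l}{\Delta_x^2}\bigg|_{x=e}.
\end{equation}
This is a residue formula of the type found in \cite{Krichever,GM}. It is the leading term of relation (I) for $C_{2kl}$.

\subsection{Pure $\mathrm{SU}(N)$ theory}

\subsubsection{Chiral trace relations}

Now $P=1$ and $T=\prod_\alpha(x-\hat a_\alpha)$. The first step of the recursion has $R=\eps\,\partial_xy$ and $\pi=\eps T_x$, so that $W_1^{(1)}=\eps qT_x/(y\Delta)$. For $\mathrm{SU}(2)$ its first coefficient is $2\eps q\,x^{-5}$, in agreement with the relation $u_5=2\eps q$ of \cite{JZ}.

For $\mathrm{SU}(3)$ we have
\begin{equation}
T=x^3-u_2x-u_3,\qquad Q_2=\tfrac12T+u_2'x+u_3',\qquad Q_3=x(T+u_3')+\kappa_{33}.
\end{equation}
Equation (\ref{Ricc}) for $D\kappa_{23}=u_3''$ is linear in $\kappa_{33}$. Introduce the notation
\begin{equation}
\{F\}=\sum_{T(e)^2=4q}\frac{F\,Q_2^2}{T\,T_x^2}\bigg|_{x=e}.
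\end{equation}
Since $u_{3,3}=u_3^2-hC_{33}$, we find
\begin{equation}\label{u33}
u_{3,3}=u_3^2-\eps_1\eps_2\,\frac{u_3''-\{x(T+u_3')\}}{\{1\}}+\cdots,
\end{equation}
where the dots have degree at least three in $\eps_1,\eps_2$. The brackets are rational in $q,u_2,u_3,u_2',u_3'$. They are evaluated by adding the contributions of $t=\pm2\sqrt q$ and using
\begin{equation}
\sum_{T(e)=t}\frac{(1,\ e,\ e^2,\ e^3)}{T_x(e)^2}=\frac{\big(6u_2,\ -9(u_3+t),\ 2u_2^2,\ -3u_2(u_3+t)\big)}{4u_2^3-27(u_3+t)^2}.
\end{equation}
The denominator in (\ref{u33}) does not vanish identically, since on the Coulomb branch
\begin{equation}
\{1\}=\frac{324\,u_2u_3}{(4u_2^3-27u_3^2)^2}\,q+O(q^2).
\end{equation}
It plays the role of $\mathcal W$ in the theorem.

\subsubsection{Dependence on the Coulomb branch parameters}\label{sec:rank}

For general $N$, the nonvanishing of $\mathcal W$ will follow from this statement: \emph{in flat space, the coefficients of $q,q^2,\dots$ in $u_2(a,q)$ have a Jacobian of rank $N-1$ with respect to the traceless $a$.}

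Expanding $\log y$ in $q$ gives the formula of \cite{DKP},
\begin{equation}\label{DKP}
a_\alpha=\hat a_\alpha+\sum_{k\ge1}\frac{q^k}{2k}\binom{2k}{k}\Res_{x=\hat a_\alpha}T^{-2k},\qquad u_2=\frac12\sum_\alpha\hat a_\alpha^2 .
\end{equation}
For $N=2$ it reads $a=\sqrt{u_2}\;{}_2F_1(-\frac14,\frac14;1;4q/u_2^2)$. Write the inverse as $u_2=a^2+\sum_{k\geq1}\beta_kq^ka^{2-4k}$. The hypergeometric function has a logarithmic singularity and is not algebraic, so infinitely many $\beta_k$ are nonzero.

For general $N$, group the $a_\alpha$ into pairs $c_p\pm\xi\delta_p$ with $p=1,\dots,\lfloor N/2\rfloor$, leaving one point $c_0$ if $N$ is odd. Let $n_p=2$ for a pair and $n_0=1$. Use the same parametrization for $\hat a$, and put $q=\xi^4\hat q$. The sum of the two residues of $T^{-2k}$ in a pair is regular at $\xi=0$, so $c_p=\hat c_p+O(\xi^4)$. To evaluate their difference, substitute $x=\hat c_p+\xi t$. This shows that the equation for $\delta_p$ is also regular at $\xi=0$, where it becomes the $N=2$ equation with coupling
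\begin{equation}
\hat q\,\Lambda_p,\qquad \Lambda_p=\prod_{p'\ne p}(c_p-c_{p'})^{-2n_{p'}} .
\end{equation}
Hence the coefficient of $\hat q^k$ in $\xi^{-2}u_2$, for $k\geq1$, is regular at $\xi=0$ and equals there
\begin{equation}\label{limit}
\beta_k\sum_{p\ge1}\delta_p^2\,\tau_p^k,\qquad \tau_p=\Lambda_p/\delta_p^4 .
\end{equation}
It suffices to show that these functions have full rank at one point. Choose real $c,\delta$ such that the $\tau_p>0$ are distinct, and let $v$ be a tangent vector that annihilates all of (\ref{limit}). Then
\begin{equation}
\sum_{p\ge1}\big(\partial_v\delta_p^2+k\,\delta_p^2\,\partial_v\log\tau_p\big)\,\tau_p^k=0
\end{equation}
for infinitely many $k$. Comparing growth rates gives $\partial_v\delta_p=0$ and $\partial_v\Lambda_p=0$.

Let $\rho(x)$ be the polynomial of degree $\sigma\le\lceil N/2\rceil-1$ with $\rho(c_p)=\partial_vc_p$ at all the centers. The conditions $\partial_v\Lambda_p=0$ say that the polynomial
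\begin{equation}
\sum_{p'}n_{p'}\frac{\rho(x)-\rho(c_{p'})}{x-c_{p'}}-2\,\partial_x\rho(x)
\end{equation}
vanishes at the $\lfloor N/2\rfloor$ centers of the pairs. If $\sigma\ge1$, its leading coefficient is $N-2\sigma>0$ times that of $\rho$, and its degree is $\sigma-1<\lfloor N/2\rfloor$. This is impossible, so $\rho$ is constant. Tracelessness then gives $v=0$.

\section{The linear quiver gauge theory}\label{sec:quiver}

We now prove the theorem. Throughout, $m$ and $u$ are generic and the $q_i$ are small and nonzero.

\subsection{The cameral curve}\label{sec:cameral}

Set $s=0$, $y_0=y_{r+1}=1$ and $T_0=T_{r+1}=1$. Equations (\ref{SWeq}) say that $w_i=\zeta_iy_{i+1}/y_i$, for $i=0,\dots,r$, are the roots of
\begin{equation}\label{curve}
\sum_{\ell=0}^{r+1}(-1)^\ell\zeta_0\cdots\zeta_{\ell-1}\,T_\ell(x)\,w^{r+1-\ell}=0 .
\end{equation}
Let $\Sigma$ be the compact Riemann surface with function field $\mathbb C(x,w_0,\dots,w_r)$. This is the cameral curve of \cite{NP}, and $K$ is its function field over $\kk$.

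Over $U$ the roots are single valued, so $\Sigma$ consists there of copies of $U$. One of them is the physical sheet. Over the disc around $\hat a_{i,\alpha}$, we use the fact that by (\ref{pair}) the $\chi_\ell$ depend on $y_i$ only through $\tilde y_i=y_i+q_iP_iy_{i-1}y_{i+1}/y_i$. By the implicit function theorem, $\tilde y_i$ and the $y_j$ with $j\ne i$ are holomorphic in the disc and close to $T_i$ and $T_j$. So $y_i$ solves a quadratic equation whose discriminant has two simple zeros, and the monodromy around either of them exchanges $w_{i-1}$ and $w_i$. It follows that the Galois group is $S_{r+1}$ and that the preimage of each disc is a union of annuli. The lifts of the $\gamma_{i,\alpha}$ are closed curves which cut $\Sigma$ into planar pieces.

We call a meromorphic function $\theta$ on $\Sigma$ \emph{null} if $\theta\,dx$ has no residues and has zero period along every lift of every $\gamma_{i,\alpha}$. Contours are displaced slightly when necessary. For two functions such that $\theta\,dx$ and $\theta'dx$ have no residues, define the antisymmetric pairing
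\begin{equation}
(\theta,\theta')=\frac1{r!}\sum_{p\in\Sigma}\Res_p\Big(\int\theta\,dx\Big)\,\theta'dx .
\end{equation}
Having no residues is a $\kk$-linear condition on $K$. On such elements of $K$ the pairing takes values in $\kk$, because the sum over $p$ is invariant under the Galois group of $\bar\kk$ over $\kk$. When a vector appears in the pairing, we mean its first component.

We need three facts.

\paragraph{(a) The pairing of two null functions vanishes.}
On each planar piece, $\theta\,dx$ has a single valued primitive, so the sum of residues is a sum of boundary integrals. Each lift of a circle occurs twice, with opposite orientations and with primitives that differ by a constant. The two contributions cancel because $\theta'dx$ has zero period.

\paragraph{(b) $(\omega_A,\varpi_B)=\delta_{AB}$.}
Let $B=(j,k)$. By (\ref{varpi}), varying $\log y_i$ by $-\varpi_{B,i}$ and $\log(q_jP_j)$ by $(k-1)x^{k-2}$ changes the coefficients of (\ref{curve}) by rational functions of $x$. The variations of all the $\log w_i$ are thus given by one rational function of $x$ and $w$, evaluated at $w=w_i$. Since $w_0=y_1$, on the $r!$ sheets where $w_0$ is continued to $w_i$ we have
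\begin{equation}
\varpi_{B,1}\to\varpi_{B,i+1}-\varpi_{B,i}-(k-1)x^{k-2}\,\mathbf 1_{i\ge j},\qquad
\omega_{A,1}\to\omega_{A,i+1}-\omega_{A,i},
\end{equation}
where components $0$ and $r+1$ are zero. At a branch point these functions have at most a simple pole in the local coordinate, which is cancelled by the zero of $dx$. So $\omega_{A,1}dx$ is holomorphic on $\Sigma$, and $\varpi_{B,1}dx$ has poles only above infinity. The sum over sheets telescopes:
\begin{equation}
(\varpi_B,\omega_A)=-\sum_{i\ge j}\Res_{x=\infty}x^{k-1}(\omega_{A,i+1}-\omega_{A,i})\,dx=\Res_{x=\infty}x^{k-1}\omega_{A,j}\,dx=-\delta_{AB}.
\end{equation}

\paragraph{(c) The operations of the recursion preserve nullity.}
A meromorphic function $F$ on $\Sigma^n$ is called null in the variable $z$ if it is null for generic values of the other variables. By analytic continuation it is enough to check this for an open set of such values. Differentials without residues modulo exact ones form $H^1(\Sigma)$, and this remains true over the field of meromorphic functions of the other variables. Hence $F$ is null in $z$ if and only if
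\begin{equation}\label{nullform}
F=\partial_zH+\sum_b\vartheta_b(z)F_b .
\end{equation}
Here $\vartheta_b$ is a fixed basis of null functions modulo derivatives, $H$ and $F_b$ are meromorphic, and $F_b$ is independent of $z$.

The form (\ref{nullform}) is preserved when we multiply by a function of the other variables or differentiate in them. It is also preserved when we take a Laurent coefficient in another variable $x$, either at infinity or at a third variable. Finally, it is preserved when we take the polar part in $x$ at $x=z$. That operation is an integral over a fixed small circle around $z$, so it commutes with $\partial_z$, and it annihilates $\vartheta_b(z)F_b$.

\subsection{Solving the Dyson-Schwinger equations}\label{sec:induction}

Let $\mathcal A=\kk[\kappa_{AB}]$. Let $\mathcal K_n$ be the $\mathcal A$-algebra generated by one copy of $K$ for each of $x_1,\dots,x_n$ and by the $(x_k-x_l)^{-1}$. Its elements are meromorphic functions on $\Sigma^n$. We prove the following by induction on $n+d$.

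\medskip
\noindent\emph{For $(n,d)\ne(1,0)$, the $q$-series of $W_n^{(d)}$ converges for small $q$ and $x_k\in U$ to an element of $\mathcal K_n$. If $n\ge2$, every component of it is null in every variable.}
\medskip

\paragraph{Step 1: the explicit term.}
The induction hypothesis applies to all the factors of $R$. They are regular on the diagonals of the physical sheet, because their $q$-coefficients are. Their restrictions to these diagonals are Laurent coefficients, and so stay in the algebras $\mathcal K$. Thus $R\in\mathcal K_n$, and (\ref{E}) gives $E\in\mathcal K_n$. Convergence is preserved, since $J^{-1}$ and the inverses of the principal submatrices of $J^\infty$ are holomorphic at $q=0$. This settles the case $n=1$.

Let $n\ge2$. In each term of $R$, the variable $z_k$ occurs in a single factor. This factor is either $(z_k-x)^{-p}$ with $p\ge2$, which is a derivative, or it comes from a lower correlator with at least two arguments. In both cases it is null in $z_k$. By (c), $E$ is null in each of $z_2,\dots,z_n$.

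\paragraph{Step 2: continuation to $\Sigma^n$.}
Let $\Pi_k$ be the operator which extracts the coefficient corresponding to $\cO_A$ at $x_k=\infty$, multiplies it by $\omega_A(x_k)$, and sums over $A$. The correlator is symmetric, so (\ref{sol}) can be applied in any slot. It gives $(1-\Pi_k)W_n^{(d)}\in\mathcal K_n$ for all $k$. The $\Pi_k$ preserve $\mathcal K_n$, and
\begin{equation}
1=\sum_{k=1}^n\Pi_1\cdots\Pi_{k-1}(1-\Pi_k)+\Pi_1\cdots\Pi_n .
\end{equation}
Therefore
\begin{equation}\label{split}
W_n^{(d)}=V+\sum_{A_1,\dots,A_n}C^{(d)}_{A_1\cdots A_n}\,\omega_{A_1}(x_1)\cdots\omega_{A_n}(x_n),\qquad V\in\mathcal K_n,
\end{equation}
where $V$ has a convergent $q$-series. Integrate over a circle $\gamma_{i_k,\alpha_k}$ in each variable. By (\ref{period}) and the rank of (\ref{permat}), the series $C^{(d)}_{A_1\cdots A_n}$ are linear combinations of periods of $V$, with coefficients holomorphic at $q=0$. Hence they converge. It follows that $W_n^{(d)}$ and the $c_A$ are meromorphic on products of $\Sigma$, and that (\ref{sol}) holds there.

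\paragraph{Step 3: nullity.}
Display two variables $x,z$, with nodes $i,j$, and fix the others at generic points of the physical sheet. By symmetry, (\ref{sol}) gives two expressions for the same function,
\begin{equation}\label{two}
E_{ij}(x,z)+\sum_A\omega_{A,i}(x)\,c_{A,j}(z)=E_{ji}(z,x)+\sum_A\omega_{A,j}(z)\,c_{A,i}(x).
\end{equation}
Let $\Gamma$ be a lift of one of the circles $\gamma$, or a small circle around any point of $\Sigma$. Integrate (\ref{two}) over $z\in\Gamma$ and over $x\in\gamma_{i,\alpha}$ on the physical sheet. We can arrange that the projections of the two contours are disjoint, so the order of integration does not matter.

By step 1, $E_{ij}(x,z)$ is null in $z$ and $E_{ji}(z,x)$ is null in $x$, so both drop out. The last term drops out by (\ref{period}). We are left with
\begin{equation}
\sum_A\oint_{\gamma_{i,\alpha}}\omega_{A,i}\,dx\ \oint_\Gamma c_{A,j}\,dz=0\qquad\text{for all }i,\alpha .
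\end{equation}
Since (\ref{permat}) has rank $g$, every $c_{A,j}$ is null. By (\ref{sol}), $W_n^{(d)}$ is null in $z$, and by symmetry it is null in all variables.

\paragraph{Step 4: the remaining constants.}
For $(n,d)=(2,0)$ the constants in (\ref{split}) are the $\kappa_{AB}$, which belong to $\mathcal A$ by definition. Step 3 then shows that $\varpi_B$ is null.

In all other cases, extract from (\ref{sol}) the coefficient corresponding to $\cO_{A_2},\dots,\cO_{A_n}$ at $z_2=\cdots=z_n=\infty$. The result is a null function of $x$,
\begin{equation}
E_{A_2\cdots A_n}(x)+\sum_AC^{(d)}_{AA_2\cdots A_n}\,\omega_A(x),
\end{equation}
whose first term has components in $\mathcal K_1$. Pairing it with $\varpi_B$ and using (a) and (b), we get
\begin{equation}\label{const}
C^{(d)}_{BA_2\cdots A_n}=\big(\varpi_B,\,E_{A_2\cdots A_n}\big)\in\mathcal A .
\end{equation}
Now (\ref{split}) gives $W_n^{(d)}\in\mathcal K_n$, and the induction is complete.

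\medskip
Expanding at infinity, we conclude that
\begin{equation}\label{inA}
C_{I_1\cdots I_n}\in\kk[\kappa_{AB}][[\eps_1,\eps_2]]
\end{equation}
for all single-trace operators. In particular $C_{AB}=\kappa_{AB}+\cdots$ can be solved for $\kappa_{AB}$ by iteration. Substituting the solution into (\ref{inA}) proves (I). Equations (\ref{E}), (\ref{split}) and (\ref{const}) compute any given order by finitely many algebraic operations.

\subsection{Chiral trace relations}

It remains to express $\kappa_{AB}$ through derivatives of the $u_A$. We start in flat space. For $\nu\ne0$, let
\begin{equation}
\theta_\nu=-D^\nu\log y_1,
\end{equation}
where the derivatives are taken at fixed $a$ and $x$. By the chain rule, $\theta_\nu$ is a polynomial over $K$ in the derivatives of the $u_A$ of order at most $|\nu|$. By (\ref{Matone}), it is also a coefficient at infinity of $W^{(0)}_{|\nu|+1}$, so it is null. Thus $(\theta_\nu,\varpi_B)=0$, which by (\ref{varpi}) is the linear system
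\begin{equation}\label{linear}
\sum_AM_{\nu A}\,\kappa_{AB}=L_{\nu B},\qquad M_{\nu A}=(\omega_A,\theta_\nu),\qquad L_{\nu B}=(\theta_\nu,\eta_B).
\end{equation}
The entries of $M$ and $L$ are polynomials over $\kk$ in the same derivatives.

\paragraph{The matrix $M$ is a Jacobian.}
Let $v$ be a constant tangent vector to the space of the $a_{i,\alpha}$ at fixed masses, and put $\omega_v=-\partial_v\log y_1=\sum_A\partial_vu_A\,\omega_{A,1}$. Let $e_j$ be the unit multi-indices. The function $D_j\omega_v=\partial_v\theta_{e_j}$ is null, being a derivative of a family of null functions. The pairing is a sum of integrals over lifts of fixed small circles in the $x$-plane, so $D_j$ obeys the Leibniz rule. By (a),
\begin{equation}
D_j(\omega_v,\theta_\nu)=(\omega_v,\theta_{\nu+e_j}).
\end{equation}
Since $\theta_{e_i}=\varpi_{(i,2),1}$, fact (b) gives $(\omega_v,\theta_{e_i})=\partial_vu_{i,2}$. Therefore
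\begin{equation}\label{jac}
\sum_AM_{\nu+e_i,A}\,\partial_vu_A=\partial_vD^\nu u_{i,2}.
\end{equation}
The rank of $M$ is thus the rank of the Jacobian of all the $D^\nu u_{i,2}$ with respect to $a$.

\paragraph{The rank is $g$.}
Suppose that a vector $v$ annihilates all the $D^\nu u_{i,2}$ at some point $(a,q)$. By analyticity, $\partial_vu_{i,2}$ then vanishes at this $a$ for all $q$. So it suffices to show that the instanton coefficients of the $u_{i,2}$ have rank $g$ for some choice of the masses and of $a$.

Consider the coefficient of $q_i^k$ in $u_{i,2}$. It is that of a single $\mathrm{SU}(N_i)$ node with mass polynomial
\begin{equation}
P_i(x)\prod_\beta(x-a_{i-1,\beta})\prod_\beta(x-a_{i+1,\beta}),
\end{equation}
and it is homogeneous of degree $k$ in this polynomial. Send the centers of the nodes and the zeros of the $P_i$ far apart, keeping the traceless parts of the $a_{i,\alpha}$ fixed. After a rescaling that depends only on the masses, the coefficient tends to that of the pure $\mathrm{SU}(N_i)$ theory, together with its derivatives. The Jacobian becomes block diagonal, and each block has full rank by section \ref{sec:rank}.

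To bound the number of derivatives, let $\mathcal V_k$ be the span, over meromorphic functions of $(a,q)$, of the $a$-gradients of $D^\nu u_{i,2}$ with $|\nu|\le k$. The limit $q\to0$ shows that $\dim\mathcal V_0=r$. If $\mathcal V_{k+1}=\mathcal V_k$, then $\mathcal V_k$ is stable under all $D_j$ and the chain stops. Hence $\dim\mathcal V_{g-r}=g$. By (\ref{jac}), we can choose $g$ rows of (\ref{linear}), with $|\nu|\le g-r+1$, whose determinant does not vanish identically. We keep only these rows and set $\mathcal W=\det M$.

\paragraph{Restoring the $\Omega$-deformation.}
By (\ref{Matone}) and (\ref{inA}), each derivative of the exact $u_A$ belongs to $\kk[\kappa_{AB}][[\eps_1,\eps_2]]$. Its leading term is the flat space derivative at the point $u$ of the Coulomb branch. Evaluate $M$ and $L$ on these exact derivatives. Then (\ref{linear}) becomes
\begin{equation}
\kappa=M^{-1}L+M^{-1}\,\Theta(\kappa),
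\end{equation}
where the entries of $\Theta$ lie in $\kk[\kappa_{AB}][[\eps_1,\eps_2]]$ and have no term of degree zero in $\eps_1,\eps_2$. Iterating this equation gives
\begin{equation}
\kappa_{AB}\in\kk\big[D^\nu u_A,\ \mathcal W^{-1}\big][[\eps_1,\eps_2]],\qquad|\nu|\le g-r+1 .
\end{equation}
Substitution into (\ref{inA}) expresses every connected correlator, and hence every multi-trace correlator, through the $u_A$ and these derivatives. This proves (II).

\begin{thebibliography}{99}

\bibitem{SW} N.~Seiberg and E.~Witten, \emph{Electric-magnetic duality, monopole condensation, and confinement in N=2 supersymmetric Yang-Mills theory}, Nucl. Phys. B426 (1994) 19, hep-th/9407087.

\bibitem{CDSW} F.~Cachazo, M.~R.~Douglas, N.~Seiberg and E.~Witten, \emph{Chiral rings and anomalies in supersymmetric gauge theory}, JHEP 12 (2002) 071, hep-th/0211170.

\bibitem{Nek} N.~Nekrasov, \emph{Seiberg-Witten prepotential from instanton counting}, Adv. Theor. Math. Phys. 7 (2003) 831, hep-th/0206161.

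\bibitem{LMN} A.~Losev, A.~Marshakov and N.~Nekrasov, \emph{Small instantons, little strings and free fermions}, hep-th/0302191.

\bibitem{Matone} M.~Matone, \emph{Instantons and recursion relations in N=2 SUSY gauge theory}, hep-th/9506102.

\bibitem{FFMP} R.~Flume, F.~Fucito, J.~F.~Morales and R.~Poghossian, \emph{Matone's relation in the presence of gravitational couplings}, JHEP 04 (2004) 008, hep-th/0403057.

\bibitem{FMP} F.~Fucito, J.~F.~Morales and R.~Poghossian, \emph{Wilson loops and chiral correlators on squashed spheres}, JHEP 11 (2015) 064, arXiv:1507.05426.

\bibitem{BFM} M.~Beccaria, A.~Fachechi and G.~Macorini, \emph{Chiral trace relations in $\Omega$-deformed $\mathcal N=2$ theories}, JHEP 05 (2017) 023, arXiv:1702.01254.

\bibitem{JZ} S.~Jeong and X.~Zhang, \emph{A note on chiral trace relations from qq-characters}, JHEP 04 (2020) 026, arXiv:1910.10864.

\bibitem{qq} N.~Nekrasov, \emph{BPS/CFT correspondence: non-perturbative Dyson-Schwinger equations and qq-characters}, JHEP 03 (2016) 181, arXiv:1512.05388.

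\bibitem{RS} M.~Raman and A.~Shahani, \emph{Trace relations in deformed gauge theories}, arXiv:2410.00621.

\bibitem{LNS} A.~Losev, N.~Nekrasov and S.~Shatashvili, \emph{Issues in topological gauge theory}, hep-th/9711108.

\bibitem{GMMM} A.~Gorsky, A.~Marshakov, A.~Mironov and A.~Morozov, \emph{RG equations from Whitham hierarchy}, hep-th/9802007.

\bibitem{Krichever} I.~Krichever, \emph{The $\tau$-function of the universal Whitham hierarchy, matrix models and topological field theories}, hep-th/9205110.

\bibitem{GM} P.~Gavrylenko and A.~Marshakov, \emph{Residue formulas for prepotentials, instanton expansions and conformal blocks}, arXiv:1312.6382.

\bibitem{HKK} M.-x.~Huang, A.-K.~Kashani-Poor and A.~Klemm, \emph{The Omega deformed B-model for rigid N=2 theories}, arXiv:1109.5728.

\bibitem{YY} S.~Yamaguchi and S.-T.~Yau, \emph{Topological string partition functions as polynomials}, hep-th/0406078.

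\bibitem{KP} T.~Kimura and V.~Pestun, \emph{Quiver W-algebras}, arXiv:1512.08533.

\bibitem{BGG} G.~Borot, V.~Gorin and A.~Guionnet, \emph{Macroscopic asymptotics in discrete beta-ensembles and random tilings}, arXiv:2601.16377.

\bibitem{CE} L.~Chekhov and B.~Eynard, \emph{Matrix eigenvalue model: Feynman graph technique for all genera}, math-ph/0604014.

\bibitem{KO} O.~Kidwai and K.~Osuga, \emph{Quantum curves from refined topological recursion: the genus 0 case}, arXiv:2204.12431.

\bibitem{Osuga} K.~Osuga, \emph{Refined topological recursion revisited: properties and conjectures}, arXiv:2305.02494.

\bibitem{NY} H.~Nakajima and K.~Yoshioka, \emph{Lectures on instanton counting}, math/0311058.

\bibitem{NP} N.~Nekrasov and V.~Pestun, \emph{Seiberg-Witten geometry of four dimensional N=2 quiver gauge theories}, arXiv:1211.2240.

\bibitem{DKP} E.~D'Hoker, I.~Krichever and D.~H.~Phong, \emph{The effective prepotential of N=2 supersymmetric $SU(N_c)$ gauge theories}, hep-th/9609041.

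\end{thebibliography}

\end{document}
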